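\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage{microtype}

\let\<=\langle
\let\>=\rangle
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\Sym{\mathfrak{S}}
\def\bk{\mathbf{k}}
\def\tf{\tilde{f}}
\newcommand\RR{\mathscr{R}}
\newcommand\hd{\mathbin{\nabla}}
\newcommand\sfs{\mathsf{s}}
\newcommand\sfh{\mathsf{h}}
\newcommand\sfe{\mathsf{e}}
\newcommand\sfp{\mathsf{p}}
\newcommand\Col{\mathsf{C}}
\newcommand\GapP{\mathrm{GapP}}
\newcommand\PP{\mathrm{PP}}
\newcommand\CH{\mathrm{CH}}
\newcommand\PH{\mathrm{PH}}
\newcommand\NP{\mathrm{NP}}
\newcommand\SP{\#\mathrm{P}}
\newcommand\Bo{B^{\mathrm{odd}}_\infty}
\newcommand\Be{B^{\mathrm{even}}_\infty}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\ONH{ONH}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
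\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Obstructions to dimension formulae for simple modules]
{Obstructions to dimension formulae for the simple modules of quiver Hecke superalgebras and symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bi-weight spaces of a cyclotomic quiver Hecke superalgebra have a closed dimension formula. In this paper we show that the weight spaces of its simple modules have none, even over $\C$, unless the counting hierarchy collapses. A formula here means any signed sum of exponentially many efficiently computable terms, a notion which covers Kazhdan--Lusztig polynomials. We reach the same conclusion for the composition multiplicities of Verma modules over the queer Lie superalgebras, and for the decomposition numbers of the symmetric groups when the characteristic is allowed to vary. The proofs rest on an exact computation of certain weight spaces, whose vanishing is equivalent to the vanishing of a prescribed number from Schubert calculus.
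\end{abstract}

\maketitle

\section{Introduction}

Kang, Kashiwara and Tsuchioka (\cite{KKT}) defined the quiver Hecke superalgebras $\RR(\beta)$ as super analogues of the algebras of Khovanov--Lauda and Rouquier (\cite{KL}, \cite{Rou1}). Their cyclotomic quotients $\RR^\Lam(\beta)$ categorify integrable highest weight modules (\cite{KK}, \cite{KKO1}, \cite{KKO2}), and they govern several classical representation theories. For $\Lam=\Lam_0$, type $A_{p-1}^{(1)}$ in characteristic $p$ gives the group algebras of the symmetric groups (\cite{BK}). Up to Morita superequivalence and a Clifford factor, type $A_{2\ell}^{(2)}$ gives the Hecke--Clifford superalgebras at roots of unity and, in characteristic $2\ell+1$, the spin representations of the symmetric groups. Types $B_\infty$ and $C_\infty$ describe blocks of the affine Sergeev superalgebra over $\C$ (\cite{KKT}).

A good deal is now known about the algebras themselves. Hu and Shi (\cite{HS}) found their graded dimensions for every Cartan superdatum. The ungraded form of their result is
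\begin{equation}\label{HSformula}
\dim e(\nu)\RR^\Lam(\beta)e(\nu')=\sum_{\substack{w\in\Sym_n\\ w\nu=\nu'}}\ \prod_{t=1}^{n}\Bigl\<h_{\nu_t},\Lam-\sum_{j<t,\ w(j)<w(t)}\alpha_{\nu_j}\Bigr\>.
\end{equation}
They deduced a criterion for $e(\nu)\neq0$, and monomial bases in several cases. For later work on cellular bases, Frobenius forms and centers see \cite{LS1}, \cite{LS2} and \cite{HMSW}.

The central problem of the subject is to obtain such a formula, criterion or basis for the weight spaces $e(\nu)D$ of the {\it simple} modules. In type $A$ over $\C$, Ariki's theorem (\cite{Ar}) gives a formula in terms of canonical bases. Similar answers were proposed for the symmetric groups $\Sym_n$ with $n<p^2$ (the James conjecture), for their spin representations (\cite{LT}), and for the queer Lie superalgebra $\mathfrak{q}(n)$ (\cite{Bru}, \cite{CKW}). Williamson disproved the James conjecture (\cite{Wi}), and Tsuchioka found negative coefficients in the canonical bases proposed for $\mathfrak q(n)$ (see the introduction of \cite{BD}). These results rule out particular formulae. They leave open whether there is a correct one, at least in characteristic zero. The purpose of this paper is to show that there is none, unless a hierarchy of complexity classes collapses.

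We first say what a formula is. All integers in an input are written in unary. A function $f$ lies in the class $\GapP$ (\cite{FFK}) if
$$
f(x)=\sum_{y\in\{0,1\}^{P(|x|)}}g(x,y),
$$
where $P$ is a polynomial and $g$ is an integer valued function computable in polynomial time. It lies in $\SP$ if $g$ can be taken with values in $\{0,1\}$. The right hand side of \eqref{HSformula} is in $\GapP$. So are the characters of the symmetric groups, the Kronecker coefficients and many other structure constants (\cite{PR}), and the coefficients of Kazhdan--Lusztig polynomials (Remark \ref{KLrem}). A space with an explicit basis, indexed by objects that can be recognised in polynomial time, has its dimension in $\SP$. We write $\PH$ for the polynomial hierarchy and $\CH=\PP\cup\PP^{\PP}\cup\cdots$ for the counting hierarchy. It is a standard conjecture that neither collapses to a finite level.

Every simple module has the form $D(\kappa):=\tf_{\kappa_n}\cdots\tf_{\kappa_1}\mathbf 1$ for a word $\kappa=(\kappa_1,\dots,\kappa_n)$, where the $\tf_i$ are the crystal operators. We write $\Bo$ and $\Be$ for type $B_\infty$ with odd and even short simple root respectively. In type $A_{2\ell}^{(2)}$ the short simple root is always odd. Our first main result concerns characteristic zero.

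\begin{thm}\label{mainthmA}
Let $\bk=\C$. Consider the function $(\kappa,\nu)\mapsto\dim e(\nu)D(\kappa)$ in any one of the following cases: type $\Bo$; type $C_\infty$; the simple $\RR^{\Lam_0}$-modules of type $A_{2\ell}^{(2)}$, with $\ell$ part of the input.
\begin{enumerate}
\item[1)] If this function is in $\GapP$, then $\CH=\PP$.
\item[2)] If the condition $e(\nu)D(\kappa)\neq0$ is in $\NP$, in particular if the function is in $\SP$, then $\PH=\Sigma_2^{\mathrm p}$.
\end{enumerate}
\end{thm}

So, barring a collapse, these weight spaces have no dimension formula, no efficiently checkable non-vanishing criterion and no explicit basis. The case $C_\infty$ has the following application.

\begin{cor}\label{maincor}
Let $M(\lam)$ and $L(\mu)$ denote the Verma and simple supermodules of $\mathfrak q(n,\C)$. If the function $(n,\lam,\mu)\mapsto[M(\lam):L(\mu)]$, for $\lam,\mu\in(\frac12+\Z)^n$, is in $\GapP$, then $\CH=\PP$.
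\end{cor}

Our second main result concerns the symmetric groups. Let $S^\lam$ and $D^\mu$ be the Specht and simple modules of $\mathbb F_p\Sym_n$. Then $e(\nu)D^\mu$ is the simultaneous generalised eigenspace of the Jucys--Murphy elements with eigenvalues $\nu$.

\begin{thm}\label{mainthmB}
Let the prime $p$ be part of the input, and consider only inputs with $n<p^2$.
\begin{enumerate}
\item[1)] Deciding whether $e(\nu)D^\mu\neq0$ is $\SP$-hard under polynomial time Turing reductions.
\item[2)] If $\dim e(\nu)D^\mu$ is given by a $\GapP$ function, then $\CH=\PP$.
\item[3)] If the decomposition numbers $[S^\lam:D^\mu]$ are given by a $\GapP$ function, then $\CH=\PP$.
\end{enumerate}
Parts 1) and 2) also hold for the simple $\RR^{\Lam_0}$-modules of type $A_{p-1}^{(2)}$ in characteristic $p$, that is, in the spin case.
\end{thm}

Both theorems come from an exact computation. Let $\sfs_\lam,\sfh_k,\sfe_k,\sfp_k$ be the Schur, complete, elementary and power sum symmetric functions, and let $\<\ ,\ \>$ be the Hall inner product. For $a\geq1$ and $c\in\Z$ define a linear operator by
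$$
\Col_a^c\,\sfs_\lam:=\begin{cases}\sfs_{(\lam_1+c,\dots,\lam_a+c)},&\text{if $\lam$ has at most $a$ rows and $\lam_a+c\geq0$;}\\ 0,&\text{otherwise.}\end{cases}
$$

\begin{dfn}
A {\it Schur expression} $\Gamma$ is a formula built from copies of the constant $1$ by means of products and the operators $\Col_a^c$. Its value is a symmetric function $\phi_\Gamma$. Each subformula has a degree, with $\Col_a^c$ adding $ac$, and we require these degrees to be non-negative. The {\it size} of $\Gamma$ is the least $d\geq2$ which bounds the number of subformulae, their degrees, and all the numbers $a$ and $|c|$.
\end{dfn}

\begin{thm}\label{mainthmC}
Let $\Gamma$ be a Schur expression, of degree $0$ in type $A_\infty$ and of degree $2$ in types $\Bo$, $\Be$ and $C_\infty$. Define an integer
$$
z:=\begin{cases}\phi_\Gamma,&\text{in type $A_\infty$;}\\
\<\phi_\Gamma,\sfs_{(2)}-\sfs_{(1,1)}\>,&\text{in types $\Bo$ and $C_\infty$;}\\
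\<\phi_\Gamma,\sfs_{(2)}+\sfs_{(1,1)}\>,&\text{in type $\Be$.}\end{cases}
$$
In time polynomial in the size of $\Gamma$ one can compute words $\kappa,\nu$ of the same weight and of length $n$, and a positive divisor $K$ of $n!$, such that
$$
\dim e(\nu)D(\kappa)=\begin{cases}K,&\text{if $z\neq0$ in $\bk$;}\\ 0,&\text{if $z=0$ in $\bk$.}\end{cases}
$$
The data $\kappa,\nu,K$ do not depend on the field $\bk$, and they are the same for $\Bo$ and $\Be$.
\end{thm}

The minus sign is the source of the difficulty in characteristic zero. In type $\Bo$ it comes from a relation in the cyclotomic odd nilHecke algebra on four strands. Note that \eqref{HSformula} does not see the parity of the simple roots, whereas already $\phi_\Gamma=\sfh_1^2$ separates $\Bo$ from $\Be$.

The closest earlier work is \cite{Wi}. The idea of realising Schubert numbers as $1\times1$ intersection forms is due to Williamson, and the product construction in Lemma \ref{product} was suggested by his. We need expressions which branch, and signs which survive in characteristic zero. The use of a collapse of $\PH$ to exclude positive formulae follows Ikenmeyer, Pak and Panova (\cite{IPP}), and the recovery of a count from verified ratios follows Chan and Pak (\cite{CP}). The quantities studied in those two papers do lie in $\GapP$. Theorem \ref{mainthmB} is consistent with the known descriptions by $p$-Kazhdan--Lusztig polynomials (\cite{RW}), since these are computed from ranks of large matrices.

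Section 2 collects what we need about quiver Hecke superalgebras, Grassmannians and counting classes. In Section 3 we compute weight spaces and prove Theorem \ref{mainthmC}. In Section 4 we show that permanents can be recovered from the vanishing of Schur expressions. In Section 5 we pass to level one and prove Theorem \ref{mainthmA}, Theorem \ref{mainthmB} and Corollary \ref{maincor}.

\section{Preliminary}

We follow the notation of \cite[Section 2]{HS}, where the full list of defining relations can be found. Fix a Cartan superdatum with index set $I=I_{\rm even}\sqcup I_{\rm odd}$ and a field $\bk$, of characteristic different from $2$ if $I_{\rm odd}\neq\emptyset$. The superalgebra $\RR(\beta)$ is generated by idempotents $e(\nu)$ ($\nu\in I^\beta$), dots $x_k$ and crossings $\tau_k$. A dot is odd when its letter is odd, and a crossing is odd when both of its letters are odd. Generators on disjoint strands supercommute. Dots slide through a crossing of two different letters, the braid relations hold up to terms without crossings, and
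$$
\tau_k^2e(\nu)=Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})e(\nu).
$$

Type $A_\infty$ has even vertices $1,2,3,\dots$, with $Q_{i,i+1}(u,v)=u-v$ and $Q_{ij}=1$ for $|i-j|>1$. The other three infinite types have one more vertex $0$, joined only to $1$:
$$
\begin{array}{lll}
\Bo: & 0\text{ is odd}, & Q_{01}(u,v)=u^2-v;\\
\Be: & 0\text{ is even}, & Q_{01}(u,v)=u^2-v;\\
C_\infty: & 0\text{ is even}, & Q_{01}(u,v)=u-v^2.
\end{array}
$$
For any other choice of coefficients, rescaling the dots brings each $Q_{ij}$ to this form up to a nonzero scalar. Such scalars play no role below. In type $A_{2\ell}^{(2)}$ the vertices $0,\dots,\ell-1$ form an initial piece of $\Bo$.

Modules are finite dimensional and $(\Z\times\Z_2)$-graded, and we ignore shifts of the grading. A word $\nu$ is a {\it word of} $M$ if $e(\nu)M\neq0$. We write $\supp M$ for the set of letters in the words of $M$. Let $e(\beta,\gamma)$ be the sum of the $e(\xi\mu)$ with $\xi\in I^\beta$ and $\mu\in I^\gamma$. If $X$ is an $\RR(\beta)$-module and $M$ is an $\RR(\gamma)$-module, then by \cite[Corollary 3.15]{KKT} the induced module is
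\begin{equation}\label{shuffle}
X\circ M=\bigoplus_w\tau_w(X\boxtimes M).
\end{equation}
Here $w$ runs over the shuffles, and each $\tau_w$ is injective on $X\boxtimes M$. The next lemma lists standard facts. See \cite[\S\S2.2, 3.2]{KL}, \cite{LV} and \cite{KK} for the even case, and \cite{EKL}, \cite{KKO1} and \cite[\S8]{KKO2} for the super case.

\begin{lem}\label{standard}
\begin{enumerate}
\item[1)] Simple modules are absolutely simple as ungraded modules. An outer tensor product of simple modules is simple.
\item[2)] $\RR(n\alpha_i)$ has a unique simple module $L(i^n)=L(i)^{\circ n}$, of dimension $n!$. If $i$ is even, then as a module over the dots it is the coinvariant algebra of $\Sym_n$.
\item[3)] If $M$ is a simple $\RR(\beta)$-module, then $M\circ L(i)$ has a simple head $\tf_iM$. If no word of $M$ ends in $i$, then $e(\beta,a\alpha_i)\tf_i^aM\cong M\boxtimes L(i^a)$.
\item[4)] The simple $\RR^\Lam$-modules form the crystal of $V(\Lam)$. In particular, $\RR^\Lam(\beta)=0$ unless $\Lam-\beta$ is a weight of $V(\Lam)$. If $M$ is a simple $\RR^\Lam(\beta)$-module, then $\tf_i^aM$ is an $\RR^\Lam$-module for $0\leq a\leq\<h_i,\Lam-\beta\>$.
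\end{enumerate}
\end{lem}

Let $H_n$ be the coinvariant algebra of $\Sym_n$ over $\Z$, with variables of degree $1$. If $n=a+l$, we write $S$ for the first $a$ variables and $T$ for the last $l$. Let $H_{a,l}\subseteq H_n$ be the subring of symmetric polynomials in $S$. This is the cohomology ring of a Grassmannian, and $H_n$ is free over it of rank $a!\,l!$. The $\sfs_\lam(S)$ with $\lam\subseteq(l^a)$ form a basis of $H_{a,l}$, and the other $\sfs_\lam(S)$ vanish. Let $\int:H_{a,l}\to\Z$ be the coefficient of $\sfs_{(l^a)}$. Then $\int\sfs_\lam\sfs_\mu$ is $1$ if $\mu$ is the complement of $\lam$ in $(l^a)$, and $0$ otherwise.

In $H_n$ we have $\sfs_{\lam'}(-T)=\sfs_\lam(S)$. So for any alphabet $U$ of size $b$, the dual Cauchy identity (\cite[I.4]{Mac}) reads
\begin{equation}\label{cauchy}
\prod_{u\in U,\ t\in T}(u-t)=\sum_{\lam\subseteq(l^b)}\sfs_{\lam^c}(U)\,\sfs_\lam(S),
\end{equation}
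where $\lam^c$ is the complement of $\lam$ in $(l^b)$.

We use the following results from complexity theory.
\begin{enumerate}
\item[C1)] (\cite{Va}) Counting the perfect matchings of a bipartite graph, that is, computing the permanent of a $0$-$1$ matrix, is $\SP$-hard under polynomial time Turing reductions.
\item[C2)] (\cite{To}) $\PH\subseteq\mathrm P^{\SP}$.
\item[C3)] (\cite{FFK}) $\GapP$ is closed under subtraction, uniform sums of exponentially many terms, and uniform products of polynomially many factors.
\item[C4)] (\cite{FFK}) Let $\mathcal L$ be a language with characteristic function $\chi$. Suppose that $x\mapsto t(|x|)\chi(x)$ is in $\GapP$, where $t(n)$ is a positive integer computable in time polynomial in $n$. Then $\PP^{\mathcal L}=\PP$. (This says that the class $\mathrm{LWPP}$ is low for $\PP$.)
\end{enumerate}

\begin{rem}\label{KLrem}
Let $d$ be a matrix with entries in $\GapP$, unitriangular for a partial order whose chains have polynomial length. Then $d^{-1}=\sum_k(1-d)^k$ has entries in $\GapP$ by C3).

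Suppose similarly that the matrix $(r_{xy})$ of a bar involution on such a poset has coefficients in $\GapP$ and polynomially bounded exponents. The canonical basis is determined by the rule that $p_{xy}$ is the part of positive degree of $\sum_{x<z\leq y}r_{xz}\overline{p_{zy}}$. Iterating, each coefficient of $p_{xy}$ becomes a sum, over chains and sequences of exponents, of products of coefficients of the $r_{xz}$. So it is in $\GapP$. For Coxeter groups compare \cite{Bre}. Thus our theorems apply to every proposed answer of this form.
\end{rem}

\section{Weight spaces of simple modules}

Our basic tool is the following lemma. Part 1) is the familiar argument for unmixed pairs, see \cite{TW}.

\begin{lem}\label{keylem}
Let $X$ be a simple $\RR(\beta)$-module and $M$ a simple $\RR(\gamma)$-module. Assume that no word of $X$ ends in a letter of $\supp M$.
\begin{enumerate}
\item[1)] $X\circ M$ has a simple head $X\hd M$, and $e(\beta,\gamma)(X\hd M)\cong X\boxtimes M$.
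\item[2)] If $X=D(\kappa)$ and $M=D(\kappa')$, then $X\hd M=D(\kappa\kappa')$.
\item[3)] Assume that $\supp M\subseteq I_{\rm even}$. Let $\nu$ be a shuffle of $\xi\in I^\beta$ and $\mu\in I^\gamma$ in which every letter of $\mu$ preceding the last letter of $\xi$ lies outside $\supp X$. Then, as modules over the dots,
$$
e(\nu)(X\hd M)\cong\Bigl(\prod_{(a,b)}Q_{\xi_a,\mu_b}(x_a,y_b)\Bigr)\bigl(e(\xi)X\otimes e(\mu)M\bigr).
$$
Here $x_a$ and $y_b$ are the dots on $X$ and $M$, and $(a,b)$ runs over the pairs such that the $b$-th letter of $\mu$ precedes the $a$-th letter of $\xi$ in $\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
1) Consider a shuffle of a word of $X$ with a word in $I^\gamma$. A final segment of weight $\gamma$ cannot contain the last letter coming from $X$, so it contains no letter from $X$. By \eqref{shuffle},
\begin{equation}\label{mackey}
e(\beta,\gamma)(X\circ M)=X\boxtimes M,\qquad e(\beta,\gamma)(M\circ X)=\tau_{w_*}(M\boxtimes X),
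\end{equation}
where $w_*$ moves all strands of $X$ past all strands of $M$. The first of these spaces is simple over $\RR(\beta)\otimes\RR(\gamma)$ and generates $X\circ M$. So $e(\beta,\gamma)$ kills every proper submodule. Hence the sum $N$ of the proper submodules is proper, and 1) follows.

2) Suppose that no word of $X$ ends in $i$. As in 1), the module $Y=X\circ M\circ L(i)$ is generated by $e(\beta,\gamma+\alpha_i)Y=X\boxtimes(M\circ L(i))$, which has a unique maximal submodule. Therefore $Y$ has a unique maximal submodule. Both $X\hd\tf_iM$ and $\tf_i(X\hd M)$ are simple quotients of $Y$, so they are isomorphic. Now use induction on the length of $\kappa'$.

3) We first show that the given shuffle is the only possible way to obtain $\nu$ from a word $\xi'$ of $X$ and a word of $M$. The last letter of $\xi'$ is not in $\supp M$, so it occupies a position of $\xi$. Hence all positions of $\xi'$ lie weakly before the last position of $\xi$. They carry letters of $\supp X$, so by hypothesis they are positions of $\xi$. As $\xi$ and $\xi'$ have the same length, the two shuffles agree. Thus
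$$
e(\nu)(X\circ M)=\tau_w\bigl(e(\xi)X\otimes e(\mu)M\bigr),\qquad e(\nu)(M\circ X)=\tau_{w'}\bigl(e(\mu)M\otimes e(\xi)X\bigr).
$$
Here $w$ crosses exactly the pairs $(a,b)$ in the statement, and $w'$ crosses the other pairs. So $w_*=w^{-1}w'$ with lengths adding, and $\tau_{w^{-1}}\tau_{w'}=\tau_{w_*}$. It follows that $\tau_{w^{-1}}$ is injective on $e(\nu)(M\circ X)$.

A crossing of a strand of $X$ with a strand of $M$ is even. So the generators of $\RR(\beta)\otimes\RR(\gamma)$ slide through $\tau_{w_*}$ without signs, modulo shorter shuffles. These error terms vanish by \eqref{mackey}. Hence the second space in \eqref{mackey} is isomorphic to $X\boxtimes M$, and Frobenius reciprocity gives a nonzero homomorphism $r:X\circ M\to M\circ X$.

Consider the map
$$
\tau_{w^{-1}}:e(\nu)(X\circ M)\longrightarrow e(\xi)X\otimes e(\mu)M .
$$
It kills $e(\nu)N$ because $e(\beta,\gamma)N=0$. Conversely, if $\tau_{w^{-1}}y=0$ then $\tau_{w^{-1}}r(y)=0$, so $r(y)=0$ and $y\in\ker r\subseteq N$. Its image is therefore isomorphic to $e(\nu)(X\hd M)$. Finally, $w$ only crosses different letters. So the map commutes with the dots, and $\tau_{w^{-1}}\tau_we(\xi\mu)$ is the stated product of the polynomials $Q_{\xi_a,\mu_b}$.
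\end{proof}

We now work in type $A_\infty$ and apply Lemma \ref{keylem} repeatedly.

\begin{dfn}\label{datum}
A {\it datum} of level $j$, shape $(a,l)$ and degree $g$, where $a+l\geq1$, consists of the following.
\begin{enumerate}
\item[1)] A simple module $M=D(\kappa)$ and a word $\mu$ of the same weight, with all letters at least $j$.
\item[2)] A partition of the positions of $\mu$ into sets $S_v$ and $T_v$ ($0\leq v\leq r$) of sizes $a_v$ and $l_v$. We require that $S_0\cup T_0$ is the set of positions of the letter $j$, that $S_0$ precedes $T_0$, and that $(a_0,l_0)=(a,l)$. We identify a position with its dot.
\item[3)] An element $E\in\bigotimes_vH_{a_v,l_v}$, homogeneous of degree $g+\sum_{v\geq1}a_vl_v$, such that, as modules over the dots,
$$
e(\mu)M\cong E\cdot\Bigl(\bk\otimes\bigotimes_vH_{a_v+l_v}\Bigr).
$$
\end{enumerate}
The {\it class} of the datum is the element of $H_{a,l}$ obtained from $E$ by applying $\int$ to all the factors with $v\geq1$.
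\end{dfn}

The module $L(j^{a+l})$ with $E=1$ is a datum of class $1$, of any level and shape. We call it trivial. Any datum can be moved to any other level by adding a constant to all of its letters.

\begin{lem}\label{extension}
A datum $M$ of level $j+1$, shape $(a,l)$ with $a\geq1$, degree $g$ and class $\phi$ gives rise to a datum of level $j$ and any shape $(a',l')$, with module $L(j^{a'+l'})\hd M$. Its degree is $g+a(l'-l)$, and its class is the image of $\Col_a^{l'-l}\phi$ in $H_{a',l'}$.
\end{lem}

\begin{proof}
Insert into $\mu$ a set $S'$ of $a'$ letters $j$ at the very beginning, and a set $T'$ of $l'$ letters $j$ immediately after $S_0$. Since $j\notin\supp M$, Lemma \ref{keylem} applies. Up to sign it multiplies $E$ by
$$
\prod_{s\in S_0,\ t\in T'}(s-t)=\sum_{\lam\subseteq((l')^a)}\sfs_{\lam^c}(S_0)\,\sfs_\lam(S').
$$
For $\eta\subseteq(l^a)$, the integral $\int\sfs_\eta(S_0)\sfs_{\lam^c}(S_0)$ is $1$ if $l-\eta_k=l'-\lam_k$ for all $k\leq a$, and $0$ otherwise. This gives the class and the degree.
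\end{proof}

We call this an {\it extension}. An extension with $(a',l')=(a,l)$ preserves the class, and will be called {\it neutral}.

\begin{lem}\label{lastletter}
Let $X'=L(j^n)\hd X$ be a neutral extension of $X$. If a word of $X'$ ends in the letter $i$, then so does some word of $X$.
\end{lem}

\begin{proof}
Every word of $X'$ is a shuffle of $j^n$ with a word of $X$. So it suffices to show that $e(\nu)X'=0$ when $\nu$ ends in $j$. For such $\nu$, the product in Lemma \ref{keylem} 3) is divisible by $\prod_b(x_n-y_b)$, where $y_1,\dots,y_n$ are all the dots of $X$ with letter $j+1$. The symmetric polynomials of positive degree in these dots are central, so they kill the graded simple module $X$. Hence this factor acts as $x_n^n$, which is zero in $H_n$.
\end{proof}

\begin{lem}\label{product}
Data of shapes $(a,l_1)$ and $(a,l)$, with $a\geq1$ and with classes $\phi_1$ and $\phi$, give rise to a datum of shape $(a,l)$ whose class is the image of $\phi_1\phi$. Its degree is the sum of the two degrees.
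\end{lem}

\begin{proof}
Apply one neutral extension to the second datum, and call the result $(M,\mu,E)$. Then $\mu$ begins with $S_0$. Let $j$ be its level and $t$ its largest letter. Move the first datum to level $t+1$ and apply $t-j$ neutral extensions. This gives a datum $(X,\xi,E_1)$ of level $j+1$ and class $\phi_1$. Write $S',T'$ for its sets of index $0$. By Lemma \ref{lastletter}, every word of $X$ ends in a letter greater than $t$. So $X\hd M$ is defined.

Insert the initial segment $S_0$ of $\mu$ into $\xi$ immediately after $S'$, and put the rest of $\mu$ after the end of $\xi$. As $j\notin\supp X$, Lemma \ref{keylem} 3) applies. Up to sign it multiplies $E_1E$ by
$$
\prod_{s\in S_0,\ t'\in T'}(s-t')=\sum_{\lam\subseteq(l_1^a)}\sfs_{\lam^c}(S_0)\,\sfs_\lam(S').
$$
Integrating this against $\phi_1(S')$ gives $\phi_1(S_0)$, as required.
\end{proof}

In the last two constructions, a class in $H_{a,l}$ is regarded as a combination of the Schur functions $\sfs_\lam$ with $\lam\subseteq(l^a)$.

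\begin{prop}\label{realise}
A Schur expression $\Gamma$ of size at most $d$ and degree $g$ gives rise to a datum of shape $(d,d)$, degree $g$ and class $\phi_\Gamma$. The words $\kappa,\mu$ and the sets $S_v,T_v$ do not depend on $\bk$, and can be computed in time polynomial in $d$.
\end{prop}

\begin{proof}
We use induction on the subformulae, with $d$ fixed. The constant $1$ is given by a trivial datum, and products by Lemma \ref{product}. To apply $\Col_a^c$, first extend to shape $(a,d)$. This discards the Schur functions with more than $a$ rows. Then extend to shape $(d,d+c)$, and multiply by the trivial datum of shape $(d,d)$. Since all degrees are at most $d$, no term of the result is lost on the way.

The word $\kappa$ is obtained by concatenation, by Lemma \ref{keylem} 2). Call the number of distinct letters of a datum its width. An extension increases the width by one, and the width of a product is the sum of the two widths plus one. So all widths are $O(d)$. Hence each subformula needs $O(d)$ extensions, each of which adds at most $3d$ letters. The final words have length $O(d^3)$.
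\end{proof}

It remains to attach the vertex $0$.

\begin{lem}\label{oddsign}
Consider $L(0^4)$ in type $\Bo$ or $\Be$, and put $y_k:=x_k^2$. Then $y_3y_4$ acts with rank $4$, all monomials of degree at least $3$ in $y_3,y_4$ act as zero, and
$$
y_3^2+y_4^2=\begin{cases}-2y_3y_4,&\text{in type $\Bo$;}\\ 0,&\text{in type $\Be$.}\end{cases}
$$
\end{lem}

\begin{proof}
Reversing the order of the strands is an automorphism of $\RR(4\alpha_0)$, up to a sign on the crossings in the even case. So we may work with $y_1,y_2$ instead. In the even case $x_k^4=0$ in $H_4$, and $y_1y_2=\sfs_{(2,2)}(x_1,x_2)$ spans the top degree of $H_{2,2}$. This proves the lemma in that case.

In the odd case we use the cyclotomic odd nilHecke algebra $\ONH_4^4=\RR(4\alpha_0)/\<x_1^4\>$. By \cite[Section 4]{HS} it has the basis $\{x_1^{k_1}\cdots x_4^{k_4}\tau_w\mid w\in\Sym_4,\ 0\leq k_i\leq4-i\}$. Its dimension is $24^2$, so it equals $\End_\bk L(0^4)$, and $y_1y_2\neq0$ in it. With $\tau=\tau_1$ we have
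$$
x_1\tau+\tau x_2=\tau x_1+x_2\tau=1,\qquad x_1x_2=-x_2x_1,\qquad\tau^2=0 .
$$
Put $u:=x_1-x_2$. Then $u\tau=\tau u$, and $u^2=y_1+y_2$ commutes with $x_1$. Moreover,
$$
0=\tau x_1^4=x_2^4\tau+x_1^3-x_2x_1^2+x_2^2x_1-x_2^3=x_2^4\tau+u^3 .
$$
Multiplying by $\tau$ on the right gives $u^3\tau=0$. Hence $u^4=u^4(x_1\tau+\tau x_2)=0$. Together with $y_1^2=0$ this gives $y_2^2=-2y_1y_2$, and the monomials of degree at least $3$ vanish.

Finally, $\tau$ anticommutes with $x_1x_2$, so it commutes with $y_1y_2$. Thus the image of $y_1y_2$ is a nonzero graded module over $\RR(2\alpha_0)\otimes\RR(2\alpha_0)$. Give the dots degree $1$. Then every composition factor of the image has graded dimension $(1+q)^2$ up to a shift, while $L(0^4)$ has graded dimension $(1+q)(1+q+q^2)(1+q+q^2+q^3)$. The image lies in degrees $4,5,6$, and the degree $6$ part of $L(0^4)$ is one dimensional. So there is exactly one composition factor, and the rank is $4$.
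\end{proof}

\medskip
\noindent
{\bf Proof of Theorem \ref{mainthmC}:} Take the datum of Proposition \ref{realise}. For any datum we write $K_0:=\prod_va_v!\,l_v!$ and $\omega:=\prod_v\sfs_{(l_v^{a_v})}(S_v)$. The element $\omega$ spans the top degree of $\bigotimes_vH_{a_v,l_v}$. It generates an ideal of dimension $K_0$ in $\bk\otimes\bigotimes_vH_{a_v+l_v}$.

Suppose that $\Gamma$ has degree $0$. Extend to shape $(0,d)$, so that $H_{0,d}=\Z$. Then $E$ has top degree, so $E=\phi_\Gamma\,\omega$. The theorem follows with $\nu=\mu$ and $K=K_0$.

Suppose that $\Gamma$ has degree $2$. Extend to shape $(2,d)$, multiply by the trivial datum of shape $(2,2)$, and move the result $(M,\mu,E)$ to level $1$. The degree of $E$ is now two less than the top degree. The basis $\sfs_{(2)},\sfs_{(1,1)}$ of the degree $2$ part of $H_{2,2}$ is orthonormal for $\int$. So for a homogeneous symmetric function $f$,
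\begin{equation}\label{topdeg}
f(S_0)E=\<\phi_\Gamma,f\>\,\omega\quad\text{if }\deg f=2,\qquad f(S_0)E=0\quad\text{if }\deg f>2 .
\end{equation}
In what follows, symmetric functions are evaluated at $S_0$.

In type $C_\infty$ take the simple module $L(0^2)\hd M$. Obtain $\nu$ from $\mu$ by inserting one letter $0$ at the beginning and one immediately after $S_0$. By Lemma \ref{keylem}, the weight space is the image of
$$
E\prod_{s\in S_0}(x_2-s^2)=(x_2^2-x_2\sfp_2+\sfe_2^2)E=-\<\phi_\Gamma,\sfp_2\>\,x_2\,\omega
$$
acting on $L(0^2)\otimes\bigotimes_vH_{a_v+l_v}$. Since $x_2$ has rank $1$ and $\sfp_2=\sfs_{(2)}-\sfs_{(1,1)}$, we can take $K=K_0$.

In types $\Bo$ and $\Be$ take $L(0^4)\hd M$, and insert two letters $0$ at each of the same two places. The weight space is the image of
$$
E\prod_{s\in S_0}(y_3-s)(y_4-s)=(y_3^2-\sfe_1y_3+\sfe_2)(y_4^2-\sfe_1y_4+\sfe_2)E .
$$
By \eqref{topdeg} and Lemma \ref{oddsign}, only the terms of degree $2$ in $y_3,y_4$ survive. They give $\bigl(\sfe_1^2y_3y_4+\sfe_2(y_3^2+y_4^2)\bigr)E$. This equals $\<\phi_\Gamma,\sfe_1^2-2\sfe_2\>\,y_3y_4\,\omega$ in the odd case and $\<\phi_\Gamma,\sfe_1^2\>\,y_3y_4\,\omega$ in the even case. In both cases it is $z\,y_3y_4\,\omega$, and we can take $K=4K_0$.

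In all cases $K$ is the order of a Young subgroup of $\Sym_n$, so it divides $n!$.
\qed

\section{Schur expressions and permanents}

In this section we show that the vanishing of the integer $z$ in Theorem \ref{mainthmC} is hard to decide. Let $P$ be any polynomial, and define two languages
$$
\begin{aligned}
\mathcal L_0&:=\{\Gamma\mid\deg\Gamma=2,\ \<\phi_\Gamma,\sfp_2\>\neq0\},\\
\mathcal L_P&:=\{(\Gamma,p)\mid\deg\Gamma=0,\ p\text{ is prime},\ p>P(\text{size of }\Gamma),\ p\nmid\phi_\Gamma\}.
\end{aligned}
$$

\begin{prop}\label{hardness}
The permanent of a $0$-$1$ matrix can be computed in polynomial time
\begin{enumerate}
\item[1)] by a deterministic algorithm with oracle $\mathcal L_P$;
\item[2)] by a nondeterministic algorithm with oracle $\mathcal L_0$ which has exactly one accepting path on each input.
\end{enumerate}
\end{prop}

We need a supply of expressions. Rectangular Schur functions, and in particular $\sfh_k$ and $\sfe_k$, are given by $\sfs_{(c^a)}=\Col_a^c1$. Let $f^\perp$ denote the adjoint of multiplication by $f$. Define $g_{k,m}$ by
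\begin{equation}\label{gkm}
\sum_{k\geq0}g_{k,m}t^k=\prod_i(1-x_it)^{-m}=\exp\Bigl(m\sum_{j\geq1}\sfp_jt^j/j\Bigr).
\end{equation}

\begin{lem}\label{identities}
\begin{enumerate}
\item[1)] If $f$ is homogeneous of degree $n\geq k\geq1$, then $\sfh_k^\perp f=\Col_{n+1}^{-k}(\sfs_{(k^n)}f)$.
\item[2)] For $k,m\geq1$ we have $g_{k,m}=\Col_m^{-k}(\sfh_k^{m+1})$.
\end{enumerate}
\end{lem}

\begin{proof}
1) In $n+1$ variables, $\sfs_{(k^n)}$ is the character of $\det^k\otimes(S^kV)^*$, where $V=\C^{n+1}$. So for any partition $\lam$ of $n-k$, the coefficient of $\sfs_{\lam+(k^{n+1})}$ in $\sfs_{(k^n)}f$ is $\<f,\sfh_k\sfs_\lam\>$.

2) By the Cauchy identity, $g_{k,m}=\sum_{|\lam|=k}\sfs_\lam(1^m)\sfs_\lam$. Let $\lam$ be a partition of $k$ with at most $m$ rows. We must show that there are $\sfs_\lam(1^m)$ semistandard tableaux of shape $\lam+(k^m)$ and content $(k^{m+1})$.

In such a tableau the entries $1$ lie in the first $k$ columns. So the other columns form a semistandard tableau $\mathfrak t$ of shape $\lam$ with entries in $\{2,\dots,m+1\}$. Conversely, take any such $\mathfrak t$. Each of the first $k$ columns must omit exactly one letter, and the letter $i$ must be omitted as many times as it occurs in $\mathfrak t$. These columns have exactly one semistandard arrangement. Their entries in row $r$ are at most $r+1$, and the entries of $\mathfrak t$ in row $r$ are at least $r+1$. So $\mathfrak t$ has a unique completion.
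\end{proof}

For partitions $\sigma$ and $\eta$ of $n$, the number $\<\sfp_\sigma,\sfh_\eta\>$ counts the ways to put labelled items of sizes $\sigma_i$ into labelled bins so that the $j$-th bin has total size $\eta_j$. The next lemma is a standard reduction (cf. \cite{GJ}, \cite{IPP}). We include the proof for completeness.

\begin{lem}\label{packing}
For a bipartite graph without isolated vertices, one can compute in polynomial time partitions $\sigma,\eta$ of a polynomially bounded integer $n$ such that $\<\sfp_\sigma,\sfh_\eta\>$ is $\prod_v(\deg v-1)!$ times the number of perfect matchings.
\end{lem}

\begin{proof}
We may assume that the vertices on each side are $1,\dots,r$. Put $b:=4r+4$. Give each vertex $v$ a set of $\deg v$ items, one with $\epsilon=1$ and the others with $\epsilon=0$. An item of the left vertex $i$ has size $2b^3+ib+\epsilon$, and an item of the right vertex $j$ has size $3b^3+jb^2+1-\epsilon$. Each edge $(i,j)$ has a bin of size $5b^3+jb^2+ib+1$. The total sizes of the items and of the bins are equal.

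In each of these sizes, the terms after the first sum to less than $b^3/4$. So a full bin contains exactly one left item and one right item. Comparing digits in base $b$, these belong to $i$ and $j$ and have the same $\epsilon$. The edges with $\epsilon=1$ form a perfect matching, and the other items of each vertex are distributed arbitrarily over its other edges.
\end{proof}

Fix such $\sigma,\eta,n$, and put $\Phi_m:=\prod_ig_{\sigma_i,m}$.

\begin{lem}\label{ratios}
One can compute in polynomial time a list of Schur expressions $\psi$, each of some degree $k\geq2$, with the following properties.
\begin{enumerate}
\item[1)] The integers $A=\<\psi,\sfh_k\>$ and $B=\<\psi,\sfh_{k-1}\sfh_1\>$ satisfy $0<A\leq B\leq(n+1)^nn!$.
\item[2)] For $1\leq m\leq n+1$, the integer $\<\Phi_m,\sfh_\eta\>$ is the product of $m^nn!/\prod_i\sigma_i!$ and of the ratios $A/B$ over a specified part of the list.
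\end{enumerate}
Moreover, these $n+1$ integers determine $\<\sfp_\sigma,\sfh_\eta\>$ in polynomial time.
\end{lem}

\begin{proof}
Pass from $\eta$ to $(1^n)$ by repeatedly replacing a part $k\geq2$ by the two parts $k-1$ and $1$. For each such step and each $m$, put $\psi:=\sfh_\zeta^\perp\Phi_m$, where $\zeta$ consists of the other parts. By Lemma \ref{identities} this is given by a Schur expression of polynomial size. The numbers $A$ and $B$ are the values of $\<\Phi_m,\sfh_\bullet\>$ before and after the step. By \eqref{gkm}, every monomial of degree $n$ has a positive coefficient in $\Phi_m$, and $\<\Phi_m,\sfh_1^n\>=m^nn!/\prod_i\sigma_i!$. Also $A\leq B$, because $\psi$ is Schur positive. This proves 1) and 2).

By \eqref{gkm}, $g_{k,m}$ is a polynomial in $m$ of degree $k$ with lowest term $m\,\sfp_k/k$. So $\<\Phi_m,\sfh_\eta\>$ is a polynomial in $m$ of degree at most $n$. If $\sigma$ has $s$ parts, then its coefficient of $m^s$ is $\<\sfp_\sigma,\sfh_\eta\>/\prod_i\sigma_i$. This coefficient is found by interpolation.
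\end{proof}

\begin{lem}\label{test}
Let $\psi,A,B$ be as in Lemma \ref{ratios}, and let $0\leq u<v<2^r$ be integers written in binary. In time polynomial in $r$ and the size of $\psi$, one can construct a Schur expression $\Gamma$ of degree $2$ such that
$$
\<\phi_\Gamma,\sfp_2\>=0\quad\Longleftrightarrow\quad\frac{B-A}{B+A}=\frac uv .
$$
\end{lem}

\begin{proof}
Let $f$ be a nonzero Schur positive function of degree $N$. Expand it in power sums as $f=f'\sfp_1^N+f''\sfp_1^{N-2}\sfp_2+\cdots$. Then $f'>0$, and we put $c(f):=f''/f'$. Since $\sfh_1^\perp=\partial/\partial\sfp_1$, we have
$$
c(fg)=c(f)+c(g),\qquad c\bigl((\sfh_1^\perp)^{N-N'}f\bigr)=\frac{N'(N'-1)}{N(N-1)}\,c(f)\quad(2\leq N'\leq N).
$$
Also $c(\sfh_1)=0$ and $c(\sfe_2)=-1$. By the Pieri rule,
$$
\phi:=\Col_2^{1-k}(\sfh_k\psi)=B\,\sfs_{(2)}+A\,\sfs_{(1,1)},\qquad\text{so}\quad c(\phi)=\frac{B-A}{B+A}.
$$
Write $u=\sum_{i<r}u_i2^i$ and $v=\sum_{i<r}v_i2^i$ in binary. Define functions of degree $15$ by
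$$
f_0:=\sfh_1^{15},\qquad f_{i+1}:=(\sfh_1^\perp)^6\bigl(f_i\,\phi^{v_i}\,\sfe_2^{u_i}\,\sfh_1^{6-2u_i-2v_i}\bigr).
$$
They are nonzero and Schur positive. As $15\cdot14=\frac12\cdot21\cdot20$, we get $c(f_{i+1})=\frac12\bigl(c(f_i)+v_ic(\phi)-u_i\bigr)$. Hence $c(f_r)=2^{-r}\bigl(v\,c(\phi)-u\bigr)$. Take $\phi_\Gamma:=(\sfh_1^\perp)^{13}f_r$. Each $f_i$ is used once and $\phi$ is used at most $r$ times, so $\Gamma$ has polynomial size.
\end{proof}

\medskip
\noindent
{\bf Proof of Proposition \ref{hardness}:} By Lemmas \ref{packing} and \ref{ratios}, it suffices to compute the integers $\<\Phi_m,\sfh_\eta\>$.

1) For each $\psi$ in the list and each $t\geq0$, the expression $\sfh_1^\perp\sfh_{k+t-1}^\perp(\psi\,\sfh_1^t)$ has degree $0$. Its value is the coefficient of $x_1^{k+t-1}x_2$ in $\psi\,\sfh_1^t$, which is $B+tA$. We want to use it for all $t$ up to $p$, while $p$ must exceed a polynomial in the size of the expression. So we replace it by a smaller expression which represents $t$ in binary.

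Let $p>21$ be a prime, let $2^{r-1}<p<2^r$, and let $0\leq u<p$. Apply the construction in the proof of Lemma \ref{test} with these $u,r$ and with $v=1$. (The inequality $u<v$ was not used in it.) Write the result as $\phi_\Gamma=F'\sfp_1^2+F''\sfp_2$. The factor $\phi$ occurs exactly once. Each other step multiplies the coefficient of the pure power of $\sfp_1$ by $\frac12$ or by a positive integer at most $21$. So there is a rational number $w$, a unit at $p$, with
$$
F'=w(B+A),\qquad F''=\frac{w}{105\cdot2^r}\bigl(B-A-u(B+A)\bigr).
$$
Put $t:=105\cdot2^r-u$. The expression $\sfh_2^\perp\phi_\Gamma$ has degree $0$ and value $F'+F''$, which is a unit multiple of
$$
t(B+A)+(B-A)=(t+1)B+(t-1)A
$$
modulo $p$. Its size is polynomial in $n$ and $\log p$. So the condition $p>P(\text{size})$ holds for all $p$ beyond a fixed polynomial in $n$.

As $u$ varies, $t$ runs over $\mathbb F_p$. Thus $p$ oracle calls find all $t\in\mathbb F_p$ with $(t+1)B+(t-1)A=0$. Call $p$ good if it divides $AB(A+B)$ for no $\psi$ in the list. This happens if and only if, for each $\psi$, there is exactly one solution $t$ and it differs from $\pm1$. So good primes can be recognised. For a good prime we obtain every ratio $A/B$ modulo $p$, and hence every $\<\Phi_m,\sfh_\eta\>$ modulo $p$. By Lemma \ref{ratios} 1), only polynomially many primes are not good, and the integers $\<\Phi_m,\sfh_\eta\>$ have polynomially many digits. So they are determined by the Chinese remainder theorem from good primes of polynomial magnitude.

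2) For each $\psi$, guess a fraction $u/v$ in lowest terms with $0\leq u<v\leq2(n+1)^nn!$. Use Lemma \ref{test} and the oracle to check that it equals $(B-A)/(B+A)$. Exactly one sequence of guesses passes all the checks, and it determines all the ratios $A/B$.
\qed

\begin{cor}\label{collapse}
Let $\mathcal L$ be $\mathcal L_0$ or $\mathcal L_P$, with characteristic function $\chi$, and let $f$ be a function. Suppose that for each well-formed instance $x$ one can compute in polynomial time an input $y$, a polynomially bounded integer $n$ and a positive divisor $K$ of $n!$, such that $f(y)=K\chi(x)$.
\begin{enumerate}
\item[1)] If $f\in\GapP$, then $\CH=\PP$.
\item[2)] If the condition $f(y)\neq0$ is in $\NP$, then $\PH=\Sigma_2^{\mathrm p}$.
\end{enumerate}
\end{cor}

\begin{proof}
1) Choose a polynomial $R$ with $n\leq R(|x|)$. Then $R(|x|)!\,\chi(x)=f(y)\,R(|x|)!/K$ is in $\GapP$. By C4), $\PP^{\mathcal L}=\PP$.

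Now consider a $\PP$ machine with an oracle for the permanent. Replace each oracle call by the algorithm of Proposition \ref{hardness}. Split each failing path of that algorithm into one accepting and one rejecting path. This preserves the difference between the numbers of accepting and rejecting paths. By C1) we get $\PP^{\PP}\subseteq\PP^{\mathcal L}=\PP$, and hence $\CH=\PP$.

2) Here $\mathcal L\in\NP$. By C1), C2) and Proposition \ref{hardness}, $\PH\subseteq\mathrm P^{\SP}\subseteq\NP^{\mathcal L}\subseteq\Sigma_2^{\mathrm p}$.
\end{proof}

\section{Level one quotients, symmetric groups and queer Lie superalgebras}

Let $e>2N+1$. Consider type $A_{e-1}^{(1)}$ with $J=\{1,\dots,N\}$, or, for odd $e$, type $A_{e-1}^{(2)}$ with $J=\{1,\dots,N\}$ or $J=\{0,\dots,N\}$. Then $J$ is an initial piece of $A_\infty$ or of $\Bo$. The following lemma moves the modules of Section 3 into $\RR^{\Lam_0}$, by placing them after a core.

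\begin{lem}\label{levelone}
Let $r\geq1$. In time polynomial in $e$ and $r$, one can compute a word $\xi$ and a positive divisor $K_\xi$ of $|\xi|!$ with the following properties. For all $\kappa,\nu\in J^r$, the module $D(\xi\kappa)$ is an $\RR^{\Lam_0}$-module, and
$$
\dim e(\xi\nu)D(\xi\kappa)=K_\xi\dim e(\nu)D(\kappa).
$$
Moreover $|\xi|\leq ek$, where $k$ is bounded by a polynomial in $N$ and $r$ alone.
\end{lem}

\begin{proof}
Normalise the form by $(\alpha_0|\alpha_0)=2$. The null root $\delta$ has height $e$, and $(\Lam_0|\delta)$ is $1$ or $2$. Let $\gamma$ be $2r$ times the sum of the positive roots supported on $J$, and put
$$
k:=\frac{2(\Lam_0|\gamma)+(\gamma|\gamma)}{2(\Lam_0|\delta)}\in\Z,\qquad\lam:=\Lam_0+\gamma-k\delta .
$$
Then $\lam$ is the image of $\Lam_0$ under a translation in the Weyl group (\cite[\S\S6.5, 12.6]{Kac}). We have $\<h_i,\lam\>=4r$ for $i\in J$, and $\Lam_0-\lam$ has height at most $ek$.

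Starting from $\lam$, repeatedly reflect in a simple root on which the current weight is negative. Read backwards, this gives extremal weights $\Lam_0=\lam_0,\lam_1,\dots,\lam_s=\lam$ with $\lam_t=\lam_{t-1}-a_t\alpha_{i_t}$ and $a_t=\<h_{i_t},\lam_{t-1}\>>0$. Put $\xi:=i_1^{a_1}\cdots i_s^{a_s}$ and $K_\xi:=\prod_ta_t!$.

If $\lam'$ is an extremal weight and $\<h_i,\lam'\>\geq0$, then $\lam'+\alpha_i$ is not a weight of $V(\Lam_0)$. So no word of an $\RR^{\Lam_0}(\Lam_0-\lam')$-module ends in $i$. By Lemma \ref{standard} and induction, $X:=D(\xi)$ is an $\RR^{\Lam_0}$-module with $\dim e(\xi)X=K_\xi$, and no word of $X$ ends in a letter of $J$. Lemma \ref{keylem} now gives $D(\xi\kappa)=X\hd D(\kappa)$ and the dimension formula. Each letter of $\kappa$ lowers $\<h_i,\cdot\>$ by at most $2$, so these numbers stay positive for $i\in J$. By Lemma \ref{standard} 4), $D(\xi\kappa)$ is an $\RR^{\Lam_0}$-module.
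\end{proof}

\medskip
\noindent
{\bf Proof of Theorem \ref{mainthmA}:} In types $\Bo$ and $C_\infty$, Theorem \ref{mainthmC} gives the hypothesis of Corollary \ref{collapse} for $\mathcal L_0$. For level one, take the words of type $\Bo$, let $N$ be their largest letter, and apply Lemma \ref{levelone} with $e=2N+3$.
\qed

\medskip
\noindent
{\bf Proof of Theorem \ref{mainthmB}:} By \cite{BK}, $\mathbb F_p\Sym_n$ is the sum of the algebras $\RR^{\Lam_0}(\beta)$ of type $A_{p-1}^{(1)}$ with $|\beta|=n$, compatibly with the idempotents $e(\nu)$. The partition $\mu$ with $D^\mu=D(\kappa)$ is found in polynomial time by adding good nodes (\cite[Chapter 11]{Kle}).

Given $\Gamma$ of degree $0$, take $\kappa,\nu$ from Theorem \ref{mainthmC}. Let $r$ be their length and $N$ their largest letter, and let $k$ be as in Lemma \ref{levelone}. Choose a polynomial $P$ such that $P(\text{size of }\Gamma)$ always exceeds $2N+1$ and $k+r$. For a prime $p>P(\text{size of }\Gamma)$, Lemma \ref{levelone} with $e=p$ gives a simple $\RR^{\Lam_0}$-module $D(\xi\kappa)$ with $n\leq pk+r<p^2$. Its weight space for $\xi\nu$ has dimension $K_\xi K$ if $(\Gamma,p)\in\mathcal L_P$, and is zero otherwise. So 1) follows from Proposition \ref{hardness} and C1), and 2) follows from Corollary \ref{collapse}. The same argument applies in type $A_{p-1}^{(2)}$.

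For 3), let $d$ be the square part of the decomposition matrix indexed by the $p$-regular partitions. It is unitriangular for the dominance order (\cite{Ja}), whose chains have length at most $n^2$. We have
$$
\dim e(\nu)D^\mu=\sum_\lam(d^{-1})_{\mu\lam}\dim e(\nu)S^\lam,
$$
and $\dim e(\nu)S^\lam$ is the number of standard $\lam$-tableaux with residue sequence $\nu$. If the entries of $d$ are in $\GapP$, then so is this sum, by Remark \ref{KLrem} and C3). Now apply 2).
\qed

\medskip
\noindent
{\bf Proof of Corollary \ref{maincor}:} Let $n$ be even, and ignore parity shifts. We use the main theorem of \cite{BD}: the half-integral part of category $\mathcal O$ for $\mathfrak q(n)$ is a tensor product categorification of $V^{\otimes n}$, where $V$ is the natural module of type $C_\infty$. Thus it carries exact biadjoint translation functors $E_i,F_i$, with an action of the quiver Hecke algebras of type $C_\infty$ in which the dots are locally nilpotent. They act on Verma characters as $e_i,f_i$ act on the monomial basis $\{v_\lam\}$ of $V^{\otimes n}$. Here $f_i$ changes one coordinate of $\lam$ by $1$. The head of $F_iL(\lam)$ is given by the tensor product rule for crystals (\cite{BD}, \cite{LW}).

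Take $\kappa,\nu\in J^r$ of weight $\beta$ from Theorem \ref{mainthmC} in type $C_\infty$, where $J=\{0,\dots,N\}$. Concatenate $2r$ copies of each of the $N+1$ highest weight columns for the subsystem $J$. This gives an even $n$ of polynomial size and a simple module $L_0=L(\lam_0)$ which is killed by the $E_i$ with $i\in J$, and whose weight $\Lam$ satisfies $\<h_i,\Lam\>=2r$ for $i\in J$. So the crystal operators along $\kappa$ do not vanish on it. They lead to a simple quotient $L(\mu)$ of $F_\kappa L_0$, and $\mu$ is computable in polynomial time. Here $F_\kappa=F_{\kappa_r}\cdots F_{\kappa_1}$, and $E_\kappa$ will denote its adjoint.

Put $Y:=\bigoplus_{\nu'\in J^\beta}F_{\nu'}L_0$. By the theory of highest weight objects in $2$-representations (\cite[\S5]{Rou1}, \cite[\S4]{Rou2}), each $E_{\nu'}Y$ is a direct sum of copies of $L_0$, and $\End(Y)$ is the cyclotomic quotient $\RR^\Lam(\beta)$. Hence $\Hom(Y,-)=\bigoplus_{\nu'}\Hom(L_0,E_{\nu'}-)$ is exact on the subquotients of direct sums of copies of $Y$. So $Y$ is projective in that abelian category, and $\Hom(Y,L(\mu))$ is a simple $\RR^\Lam(\beta)$-module. The previous simple module on the crystal path embeds in $E_{\kappa_r}L(\mu)$. By induction on $r$ it follows that $\Hom(Y,L(\mu))\cong D(\kappa)$. Thus $E_\nu L(\mu)$ is a direct sum of $\dim e(\nu)D(\kappa)$ copies of $L_0$.

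Let $d$ be the matrix of the multiplicities $[M(\lam):L(\lam')]$. Comparing the coefficients of the character of $M(\lam_0)$ gives
$$
\dim e(\nu)D(\kappa)=\sum_\lam(d^{-1})_{\mu\lam}\cdot\bigl(\text{coefficient of }v_{\lam_0}\text{ in }e_{\nu_1}\cdots e_{\nu_r}v_\lam\bigr).
$$
The second factor counts sequences of $r$ elementary moves. Only weights $\lam$ within $r$ moves of $\lam_0$ contribute. So the chains between $\lam$ and $\mu$ in the dominance order have polynomial length, and their members have polynomially bounded coordinates. If the entries of $d$ are in $\GapP$, then so is this sum, by Remark \ref{KLrem} and C3). Now apply Corollary \ref{collapse}.
\qed

\begin{rem}
Our construction uses Dynkin diagrams of unbounded rank. It therefore says nothing about the symmetric groups in one fixed characteristic, or about the Hecke--Clifford superalgebras at one fixed root of unity. Nor does it give an analogue of Theorem \ref{mainthmA} in type $\Be$, where the integer $z$ of Theorem \ref{mainthmC} is a sum of non-negative terms. We do not know whether a $\GapP$ formula exists in these cases.
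\end{rem}

\end{document}
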